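\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Bi-H\"older embeddings of unit balls of uniformly curved spaces into a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that the unit ball of every uniformly curved Banach space admits a bi-H\"older embedding into a Hilbert space. This answers a question of Fantato and Ferenczi, who asked for a uniform embedding of the sphere. It is enough to assume that Pisier's modulus of curvature takes one value below $1/2$. The proof has two parts, each of which can be used separately: (1) Under this assumption, the identity of the unit ball factors through a Hilbert space by uniformly continuous maps, up to an error smaller than $1$. (2) If $X$ and $Y$ are superreflexive and the unit ball of $X$ embeds uniformly into $Y$, then it has a bi-H\"older embedding into $\ell_2(Y)$. For spaces whose modulus of curvature has a given power type, we also find the optimal H\"older exponents, up to the endpoints.

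\section{Introduction}

Throughout, scalars are real. The closed unit ball and the unit sphere of a Banach space $X$ are denoted by $B_X$ and $S_X$.

The Mazur maps show that the spheres of the spaces $\ell_p$, $1\le p<\infty$, are uniformly homeomorphic to one another. Odell and Schlumprecht extended this classical fact as follows.

\begin{theorem}[\cite{OS94}]\label{T:OS}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis. Then $S_X$ is uniformly homeomorphic to $S_{\ell_2}$ if and only if $X$ does not contain the spaces $\ell_\infty^n$ uniformly.
\end{theorem}

We are concerned with results of this kind for spaces which have neither a lattice structure nor an interpolation structure.

An injective map $F$ of a metric space $(M,d)$ into a Banach space is a {\it uniform embedding} if both $F$ and $F^{-1}|_{F(M)}$ are uniformly continuous. For bounded $M$ and $0<\alpha\le\beta<\infty$, we call $F$ an {\it $(\alpha,\beta)$-embedding} if there are $c,C>0$ such that
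\[c\,d(x,y)^\beta\le\|F(x)-F(y)\|\le C\,d(x,y)^\alpha\qquad(x,y\in M).\]
A {\it bi-H\"older embedding} is an $(\alpha,\beta)$-embedding for some $\alpha$ and $\beta$.

Let $\mu$ and $\nu$ be positive measures on finite sets. An operator $T:L_2(\mu)\to L_2(\nu)$ is {\it fully contractive} if it has norm at most $1$ both from $L_1(\mu)$ to $L_1(\nu)$ and from $L_\infty(\mu)$ to $L_\infty(\nu)$. We use the same letter for $T$ and for its action on vector-valued functions. The {\it modulus of curvature} $\Delta_X(\ep)$ is the supremum of
\[\|T:L_2(\mu;X)\to L_2(\nu;X)\|\]
over all $\mu,\nu$ and all fully contractive $T$ with $\|T:L_2(\mu)\to L_2(\nu)\|\le\ep$. The space $X$ is {\it uniformly curved} if $\Delta_X(\ep)\to0$ as $\ep\downarrow0$. Pisier \cite{Pis10} introduced these notions in response to a question of V.~Lafforgue; see \cite[Proposition 2.1]{Pis10} for equivalent definitions. Regarding a complex space as a real one does not increase its modulus, so our embedding results cover complex spaces as well.

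Here is our main result.

\begin{theorem}\label{T:Main}
Let $X$ be a Banach space such that $\Delta_X(\ep)<\frac12$ for some $\ep>0$. Then $B_X$ admits a bi-H\"older embedding into a Hilbert space. In particular, this is so for every uniformly curved space.
\end{theorem}

Thus we get estimates of power type although no rate of decay of $\Delta_X$ is assumed. The exponents necessarily depend on $X$, see Theorem \ref{T:Exp}.
\medskip

Let us review the earlier results and the problem to which they led.

Chaatit \cite{Cha95} extended Theorem \ref{T:OS} to separable Banach lattices, and Daher \cite{Dah95} constructed uniform homeomorphisms between the spheres of complex interpolation spaces. For several applications an embedding is all that is needed. Ozawa \cite{Oza04} showed that expanders do not embed coarsely into a space whose ball embeds uniformly into a Hilbert space. Cheng, Wang, and Zhang \cite{CWZ26} proved that such a space, if separable and infinite-dimensional, has Property (H) of Kasparov and Yu \cite{KY12}. Uniform convexity alone does not provide an embedding:

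\begin{theorem}[\cite{CW26}]
There is a superreflexive Banach space whose unit sphere does not embed uniformly into a Hilbert space.
\end{theorem}

Lafforgue observed that uniform curvature also excludes coarse embeddings of expanders, see \cite{Pis10}. His argument is linear and involves no map into a Hilbert space. Pisier proved that $\Delta_X$ decays like a power if and only if $X$ is isomorphic to a subquotient of a $\theta$-Hilbertian space for some $\theta>0$. Combining this description with a quantitative version of Daher's construction, Fantato and Ferenczi obtained the result closest to ours.

\begin{theorem}[{\cite[Section 5.4]{FF26}}]\label{T:FF}
If $X$ is a complex Banach space whose modulus of curvature is $O(\ep^\theta)$ for some $\theta>0$, then $S_X$ admits a bi-H\"older embedding into the sphere of a Hilbert space.
\end{theorem}

By Pisier's theorem, this description is not available when the modulus has no power type. The following was left open.

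\begin{problem}[{\cite[Question following Corollary 5.10]{FF26}}]\label{P:FF}
Is $S_X$ uniformly embeddable into a Hilbert space whenever $X$ is uniformly curved?
\end{problem}

Theorem \ref{T:Main} answers Problem \ref{P:FF} in the affirmative, with a weaker hypothesis and a stronger conclusion. In particular, Lafforgue's condition for the absence of expanders implies Ozawa's. The stronger conclusion comes from a general fact which does not involve curvature.

\begin{theorem}\label{T:Self}
Let $X$ and $Y$ be superreflexive Banach spaces. If $B_X$ embeds uniformly into $Y$, then $B_X$ admits a bi-H\"older embedding into $\ell_2(Y)$. In particular, the ball of a superreflexive space embeds uniformly into a Hilbert space if and only if it has a bi-H\"older embedding into a Hilbert space.
\end{theorem}

The proof of Theorem \ref{T:Main} is divided into three steps.

\begin{itemize}
\item In Theorem \ref{T:Fact} we factor the identity of $B_X$ through a Hilbert space, with an error smaller than $1$.

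\item In Theorem \ref{T:OneScale}, which contains Theorem \ref{T:Self}, we show that separation of points at a single scale yields a bi-H\"older embedding.

\item In Section \ref{S:Constr} we iterate the factorization until this scale is reached.
\end{itemize}

The last section returns to the setting of Theorem \ref{T:FF}. There we determine, up to the endpoints, which exponents are guaranteed by the estimate $\Delta_X(\ep)=O(\ep^\theta)$. Our methods leave the following questions open.

\begin{problem}
Can $\frac12$ be replaced by $1$ in Theorem \ref{T:Main}? Does the last assertion of Theorem \ref{T:Self} hold without superreflexivity?
\end{problem}

For unexplained notions of nonlinear Banach space theory we refer to \cite{BL00}.

\section{Approximate factorization result}\label{S:Fact}

\begin{definition}
Let $\gamma>0$. A {\it $\gamma$-factorization} of $B_X$ consists of a subset $W$ of a Hilbert space and uniformly continuous maps $\varphi:B_X\to W$ and $\psi:W\to X$ such that
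\[\|x-\psi(\varphi(x))\|\le\gamma\qquad(x\in B_X).\]
\end{definition}

\begin{theorem}\label{T:Fact}
If $\Delta_X(\ep)<\frac12$ for some $\ep>0$, then $X$ is superreflexive and $B_X$ has a $\gamma$-factorization for some $\gamma\in(0,1)$.
\end{theorem}

Two lemmas are needed. Let $\Lambda$ be the space of finitely supported real functions on $B_X$, with the norm $\|a\|_1=\sum_x|a(x)|$ and the unit ball $B_\Lambda$. We write $e_x$ for the indicator function of $\{x\}$ and define
\[Q:\Lambda\to X,\qquad Qa=\sum_x a(x)x.\]
The first lemma uses the same duality and change of density as Pisier's characterization of uniformly curved spaces \cite[Section 9]{Pis10}. We give a proof because the constants matter here.

\begin{lemma}\label{L:U}
Let $\ep,\xi,\lambda>0$ satisfy $\sqrt{1+\xi^2}\,\Delta_X(\ep)<\lambda$, and put $s=\xi\ep$. There exist a Hilbert space $H$ and a linear map $U:\Lambda\to H$ with $\|U\|\le1$ such that
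\begin{equation}\label{E:U}
a\in B_\Lambda,\quad \|Qa\|\ge\lambda\quad\Longrightarrow\quad\|Ua\|\ge s.
\end{equation}
\end{lemma}

\begin{proof}
Fix a nonempty finite set $F\subset B_X$. Let $\mathcal A$ be the compact set of all $a\in B_\Lambda$ which are supported on $F$ and satisfy $\|Qa\|\ge\lambda$. Let $\mathcal K$ be the compact convex set of positive semidefinite $F\times F$ matrices with diagonal entries at most $1$. We claim that some $K\in\mathcal K$ satisfies $\langle Ka,a\rangle\ge s^2$ for all $a\in\mathcal A$.

Assume the contrary. Apply the minimax theorem to $\mathcal K$ and the convex hull of $\{a\otimes a:a\in\mathcal A\}$. It gives $a_1,\dots,a_n\in\mathcal A$ and a probability vector $\nu$ such that $\sum_i\nu_i\langle Ka_i,a_i\rangle\le s^2$ for all $K\in\mathcal K$. By homogeneity, every positive semidefinite $K$ satisfies
\[\sum_i\nu_i\langle Ka_i,a_i\rangle\le s^2\max_{x\in F}K(x,x).\]
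Apply the minimax theorem again, now to the positive semidefinite matrices of trace $1$ and the probability measures on $F$. We find a probability measure $m$, independent of $K$, such that the last maximum may be replaced by $\sum_x m(x)K(x,x)$. Taking $K=g\otimes g$, we get
\begin{equation}\label{E:Dom}
\sum_i\nu_i\langle a_i,g\rangle^2\le s^2\sum_{x\in F}m(x)g(x)^2\qquad(g\in\mathbb R^F).
\end{equation}

Put $\mu(x)=\xi^2m(x)+\sum_i\nu_i|a_i(x)|$. The total mass of $\mu$ is at most $1+\xi^2$. Define $T:L_2(\mu)\to L_2(\nu)$ by $(Tg)(i)=\langle a_i,g\rangle$. This operator is contractive on $L_\infty$ because $\|a_i\|_1\le1$, and on $L_1$ by the choice of $\mu$. By \eqref{E:Dom}, its norm on $L_2$ is at most $s/\xi=\ep$. For the inclusion map $f:F\to X$ we have $(Tf)(i)=Qa_i$. Therefore
\[\lambda\le\|Tf\|_{L_2(\nu;X)}\le\Delta_X(\ep)\|f\|_{L_2(\mu;X)}\le\sqrt{1+\xi^2}\,\Delta_X(\ep).\]
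This contradiction proves the claim.

Now let $F$ increase, and take the pointwise limit of the resulting matrices along an ultrafilter refining the order filter of the finite subsets of $B_X$. The limit $K$ is a positive semidefinite kernel on $B_X$ with $K(x,x)\le1$. Let $H$ be the Hilbert space generated by the semi-inner product $\langle Ka,a'\rangle$ on $\Lambda$. The canonical map $U:\Lambda\to H$ has the required properties.
\end{proof}

We shall use Pisier's renorming theorem \cite{Pis75} in the following form. Every superreflexive space $E$ has an equivalent norm $|\cdot|$ such that, for some $q_0\ge2$ and $\kappa>0$,
\begin{equation}\label{E:Convex}
\Big|\frac{x+y}2\Big|^{q_0}+\kappa|x-y|^{q_0}\le\frac{|x|^{q_0}+|y|^{q_0}}2\qquad(x,y\in E).
\end{equation}
The second lemma is a well-known consequence of uniform convexity.

\begin{lemma}\label{L:Sel}
Let $E$ be superreflexive. One can assign to each nonempty closed convex set $C\subset B_E$ a point $z(C)\in C$ so that $z$ is uniformly continuous with respect to the Hausdorff distance.
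\end{lemma}

\begin{proof}
Let $z(C)$ be the point of $C$ at which $|\cdot|$ is minimal, and let $L$ be a Lipschitz constant of $|\cdot|^{q_0}$ on $B_E$. Suppose that the Hausdorff distance between $C$ and $C'$ is less than $h$, and write $z=z(C)$, $z'=z(C')$. Then $|z'|^{q_0}\le|z|^{q_0}+Lh$. Choose $w\in C$ with $\|w-z'\|<h$, so that $|w|^{q_0}\le|z|^{q_0}+2Lh$. Since $(w+z)/2\in C$, inequality \eqref{E:Convex} gives $\kappa|w-z|^{q_0}\le Lh$. Hence $\|z-z'\|\to0$ uniformly as $h\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Fact}]
Choose $\lambda$ and $t$ with $2\Delta_X(\ep)<2\lambda<t<1$. Lemma \ref{L:U}, applied with a small $\xi$, provides $H$, $U$, and $s>0$ satisfying \eqref{E:U}.
\medskip

{\bf Step 1.} Suppose that $X$ is not superreflexive. By James's criterion \cite{Jam72}, for every $n$ there are $x_1,\dots,x_n\in B_X$ and $f_1,\dots,f_n\in B_{X^*}$ such that $f_i(x_j)=t$ for $i\le j$ and $f_i(x_j)=0$ for $i>j$. Take $n=2^k$. For a dyadic interval $I\subset\{1,\dots,n\}$, let $m_I$ be the average of $e_{x_j}$ over $j\in I$.

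If $I$ has left half $I^-$ and right half $I^+$, put $a_I=(m_{I^+}-m_{I^-})/2\in B_\Lambda$. For $i=\min I^+$ we have $f_i(Qa_I)=t/2>\lambda$. By \eqref{E:U} and the parallelogram identity,
\[\frac{\|Um_{I^-}\|^2+\|Um_{I^+}\|^2}2=\|Um_I\|^2+\|Ua_I\|^2\ge\|Um_I\|^2+s^2.\]
Passing through the $k$ levels, we obtain $ks^2\le1$, which is false for large $k$. Thus $X$ is superreflexive.
\medskip

{\bf Step 2.} Let $W\subset B_H$ be the closure of $U(B_\Lambda)$. For $x\in B_X$, set
\[C(x)=\overline{\{Ua:\ a\in B_\Lambda,\ Qa=tx\}}\subset W.\]
This set is closed and convex, and it contains $U(te_x)$. Let $x,y\in B_X$ with $h=\|x-y\|>0$, and let $a\in B_\Lambda$ satisfy $Qa=tx$. Put
\[\sigma=\frac h{1-t+h},\qquad v=ty+t(1-t)\frac{y-x}h,\qquad a'=(1-\sigma)a+\sigma e_v.\]
Here $\|v\|\le t+t(1-t)\le1$, so $a'\in B_\Lambda$. Since $\sigma(1-t)/h=1-\sigma$, we have $Qa'=ty$. Also, $\|Ua-Ua'\|\le2\sigma\le2h/(1-t)$. Thus $x\mapsto C(x)$ is Lipschitz for the Hausdorff distance. By Lemma \ref{L:Sel}, the map $\varphi(x)=z(C(x))$ is uniformly continuous.
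\medskip

{\bf Step 3.} For $u\in W$, set
\[D(u)=\overline{\{Qa:\ a\in B_\Lambda,\ \|Ua-u\|<s\}}\subset B_X.\]
This set is nonempty, closed, and convex. If $a$ and $a'$ both occur in its definition, then $(a-a')/2\in B_\Lambda$ and $\|U(a-a')/2\|<s$. Hence \eqref{E:U} gives
\begin{equation}\label{E:Diam}
\operatorname{diam}D(u)\le2\lambda.
\end{equation}

Let $u,v\in W$ with $h=\|u-v\|>0$, and let $a\in B_\Lambda$ satisfy $\|Ua-u\|<s$. Choose $b\in B_\Lambda$ with $\|Ub-v\|<s/2$. Put $\sigma=h/(h+s/2)$ and $a'=(1-\sigma)a+\sigma b$. Then
\[\|Ua'-v\|<(1-\sigma)(s+h)+\frac{\sigma s}2=s,\qquad\|Qa-Qa'\|\le2\sigma\le\frac{4h}s.\]
So $u\mapsto D(u)$ is also Lipschitz. By Step 1 and Lemma \ref{L:Sel}, the map $\psi(u)=t^{-1}z(D(u))$ is uniformly continuous on $W$.

Finally, $\varphi(x)\in C(x)$ implies $tx\in D(\varphi(x))$. By \eqref{E:Diam}, we get $\|x-\psi(\varphi(x))\|\le\gamma$, where $\gamma=2\lambda/t<1$.
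\end{proof}

\section{Self-improvement in superreflexive spaces}\label{S:Self}

\begin{definition}
Let $\tau>0$. A map $\varphi:B_X\to Y$ is {\it $\tau$-separating} if it is uniformly continuous and
\[\inf\{\|\varphi(x)-\varphi(y)\|:\ x,y\in B_X,\ \|x-y\|\ge\tau\}>0.\]
\end{definition}

A uniform embedding is $\tau$-separating for every $\tau$. We shall need only one value of $\tau$, determined by the constant $K$ in the next lemma. The lemma is a version of the known results on extension and approximation by H\"older maps with uniformly convex targets; compare \cite{Min70} and \cite[Chapter 2]{BL00}. It is essential for us that its constants depend only on the target.

\begin{lemma}\label{L:Approx}
For every superreflexive space $E$ there are $K=K(E)\ge1$ and $q_0=q_0(E)\ge2$ with the following property. Let $q\ge q_0$ and $\eta>0$, let $(M,d)$ be a pseudometric space, and let $g:M\to E$ be a bounded map such that
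\[\|g(x)-g(y)\|\le\max\{\eta,\,d(x,y)^{1/q}\}\qquad(x,y\in M).\]
Then there is a map $h:M\to E$ such that, for all $x,y\in M$,
\[\|h(x)-g(x)\|\le K\eta,\qquad\|h(x)-h(y)\|\le K\,d(x,y)^{1/q}.\]
\end{lemma}

\begin{proof}
Take a norm satisfying \eqref{E:Convex}, scaled so that $|\cdot|\le\|\cdot\|\le K_0|\cdot|$. Replacing $d$ by the pseudometric $d^{q_0/q}$, we may assume that $q=q_0$. For $x\in M$, define
\[F_x(v)=\sup_{y\in M}\big(|v-g(y)|^q-d(x,y)\big),\qquad v\in E.\]
This function is finite, convex, and continuous, and $F_x(v)\ge|v-g(x)|^q$. Since $E$ is reflexive, $F_x$ attains its minimum at some point $h(x)$. The hypothesis gives $F_x(g(x))\le\eta^q$. Hence $|h(x)-g(x)|\le\eta$.

By \eqref{E:Convex}, for every $v\in E$,
\[F_x(h(x))\le F_x\Big(\frac{v+h(x)}2\Big)\le\frac{F_x(v)+F_x(h(x))}2-\kappa|v-h(x)|^q.\]
Thus $2\kappa|v-h(x)|^q\le F_x(v)-F_x(h(x))$. Take $v=h(y)$ and add the same inequality with $x$ and $y$ interchanged. As $|F_x-F_y|\le d(x,y)$ everywhere, we obtain $4\kappa|h(x)-h(y)|^q\le2d(x,y)$. So $K=K_0\max\{1,(2\kappa)^{-1/q_0}\}$ works.
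\end{proof}

\begin{theorem}\label{T:OneScale}
Let $X$ and $Y$ be superreflexive, and let $\tau=1/(4K(X))$. If there exists a $\tau$-separating map $\varphi:B_X\to Y$, then $B_X$ admits a bi-H\"older embedding into $\ell_2(Y)$.
\end{theorem}

The idea is as follows. Suppose that the maps constructed so far determine a point $x$ up to an error $\delta$. From them we compute an approximation $c(x)$ of $x$, magnify $x-c(x)$ to the unit scale, and apply $\varphi$. Lemma \ref{L:Approx} is used twice at every step, to construct $c$ and to regularize the new map. For this reason the H\"older exponents do not deteriorate, and halving $\delta$ costs only a constant factor.

\begin{proof}[Proof of Theorem \ref{T:OneScale}]
Put $K=K(X)$, $L=K(Y)$, $q=\max\{q_0(X),q_0(Y)\}$, and $\alpha=1/q$. A uniformly continuous map on $B_X$ is bounded, so we may assume that $\varphi(B_X)\subset B_Y$. Choose $\rho>0$, and then $\omega\in(0,1]$, so that for $u,v\in B_X$
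\begin{align}
\|u-v\|\ge\tau\quad&\Longrightarrow\quad\|\varphi(u)-\varphi(v)\|\ge3\rho,\label{E:Far}\\
\|u-v\|\le3\omega^{\alpha^2}\quad&\Longrightarrow\quad\|\varphi(u)-\varphi(v)\|\le\rho/L.\label{E:Near}
\end{align}
Set
\[b=\min\Big\{\Big(\frac\tau2\Big)^q,\ \frac{\rho\,\omega^\alpha}{2L}\Big\},\]
and note that $b\le2^{-q}$.

We construct maps $h_k:B_X\to Y$, $k\ge1$, by induction. Write
\[d_0=0,\qquad d_k(x,y)=\max_{1\le j\le k}\|h_j(x)-h_j(y)\|.\]
The following conditions will hold for all $k\ge0$ and $x,y\in B_X$:
\begin{enumerate}[{\bf (a)}]
\item $d_k(x,y)\le\|x-y\|^\alpha$;
\item if $\|x-y\|>2^{1-k}$, then $d_k(x,y)\ge b^k$.
\end{enumerate}
For $k=0$ there is nothing to check. Suppose that they hold for all indices up to $k$, and put $\delta=2^{1-k}$.
\medskip

{\bf Step 1.} We first show that
\begin{equation}\label{E:Inverse}
\|x-y\|\le\max\big\{\delta,\ 2\delta\,(b^{-k}d_k(x,y))^\alpha\big\}.
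\end{equation}
If $\|x-y\|>\delta$, choose $j\in\{1,\dots,k\}$ with $2^{1-j}<\|x-y\|\le2^{2-j}$. Then $d_k(x,y)\ge d_j(x,y)\ge b^j$. Since $b^{-\alpha}\ge2$, the second term of the maximum is at least $2\delta\,2^{k-j}=2^{2-j}$. This proves \eqref{E:Inverse}.

Apply Lemma \ref{L:Approx} to the inclusion $B_X\to X$, with $\eta=\delta$ and $d=(2\delta)^qb^{-k}d_k$. We get a map $c:B_X\to X$ satisfying
\[\|x-c(x)\|\le K\delta,\qquad\|c(x)-c(y)\|\le2K\delta\,(b^{-k}d_k(x,y))^\alpha.\]
Hence $r(x)=(x-c(x))/(K\delta)$ belongs to $B_X$, and
\begin{equation}\label{E:Resid}
\Big|\,\|r(x)-r(y)\|-\frac{\|x-y\|}{K\delta}\,\Big|\le2\,(b^{-k}d_k(x,y))^\alpha.
\end{equation}

{\bf Step 2.} Put $\sigma=\omega b^{qk}$. If $\|x-y\|\le\sigma$, then $\|x-y\|/(K\delta)\le\omega$, and {\bf (a)} gives $b^{-k}d_k(x,y)\le\omega^\alpha$. In this case \eqref{E:Resid} yields $\|r(x)-r(y)\|\le3\omega^{\alpha^2}$. By \eqref{E:Near} and the inclusion $\varphi(B_X)\subset B_Y$, the map $g=\varphi\circ r$ satisfies
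\[\|g(x)-g(y)\|\le\max\big\{\rho/L,\ 2(\|x-y\|/\sigma)^\alpha\big\}\qquad(x,y\in B_X).\]
Apply Lemma \ref{L:Approx} to $g$, with $\eta=\rho/L$ and $d(x,y)=2^q\|x-y\|/\sigma$. We get a map $h:B_X\to Y$ with
\begin{equation}\label{E:h}
\|h(x)-g(x)\|\le\rho,\qquad\|h(x)-h(y)\|\le\frac{2L}{\omega^\alpha b^k}\,\|x-y\|^\alpha.
\end{equation}
Define $h_{k+1}=\dfrac{\omega^\alpha b^k}{2L}\,h$. Then {\bf (a)} holds for $k+1$.
\medskip

{\bf Step 3.} To verify {\bf (b)} for $k+1$, let $\|x-y\|>\delta/2$. If $d_k(x,y)\ge(\tau/2)^qb^k$, then already $d_k(x,y)\ge b^{k+1}$. Otherwise \eqref{E:Resid} gives
\[\|r(x)-r(y)\|\ge\frac1{2K}-\tau=\tau.\]
By \eqref{E:Far} and \eqref{E:h}, we have $\|h(x)-h(y)\|\ge\rho$. Consequently,
\[d_{k+1}(x,y)\ge\frac{\rho\,\omega^\alpha}{2L}\,b^k\ge b^{k+1}.\]
The induction is complete.
\medskip

Define $\Phi:B_X\to\ell_2(Y)$ by $\Phi(x)=\big(2^{-k}(h_k(x)-h_k(0))\big)_{k\ge1}$, and let $\beta=\log_2(2/b)$. Given $x\ne y$, choose $k\ge1$ with $2^{1-k}<\|x-y\|\le2^{2-k}$. Conditions {\bf (a)} and {\bf (b)} give
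\[\Big(\frac{\|x-y\|}4\Big)^\beta\le2^{-k}b^k\le2^{-k}d_k(x,y)\le\|\Phi(x)-\Phi(y)\|\le\|x-y\|^\alpha.\qedhere\]
\end{proof}

Theorem \ref{T:Self} is a special case of Theorem \ref{T:OneScale}.

\section{Construction of the embedding}\label{S:Constr}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Theorem \ref{T:Fact}, the space $X$ is superreflexive, and $B_X$ has a $\gamma$-factorization $\varphi:B_X\to W\subset H$, $\psi:W\to X$, with $\gamma<1$. Let $\tau$ be as in Theorem \ref{T:OneScale}. The formula
\[R(x)=\gamma^{-1}\big(x-\psi(\varphi(x))\big)\]
defines a uniformly continuous map of $B_X$ into itself. Its iterates satisfy
\begin{equation}\label{E:Expand}
x=\sum_{j=0}^{n-1}\gamma^j\psi(\varphi(R^jx))+\gamma^nR^nx.
\end{equation}
Fix $n$ with $2\gamma^n\le\tau/2$, and consider the uniformly continuous map
\[\Phi_0:B_X\to H^n,\qquad\Phi_0(x)=\big(\varphi(x),\varphi(Rx),\dots,\varphi(R^{n-1}x)\big).\]
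If $\|x-y\|\ge\tau$, then \eqref{E:Expand} shows that, for some $j<n$,
\[\|\psi(\varphi(R^jx))-\psi(\varphi(R^jy))\|\ge\frac{(1-\gamma)\tau}2.\]
Since $\psi$ is uniformly continuous, $\|\varphi(R^jx)-\varphi(R^jy)\|$ is bounded below by a positive number which does not depend on $x$, $y$, or $j$. So $\Phi_0$ is $\tau$-separating. Theorem \ref{T:OneScale} now provides a bi-H\"older embedding of $B_X$ into the Hilbert space $\ell_2(H^n)$.
\end{proof}

\section{Optimal exponents for moduli of power type}

For the class of arcwise $\theta$-Hilbertian spaces, Fantato and Ferenczi \cite{FF26} constructed homeomorphisms of the sphere onto a Hilbert sphere which are $\big(\frac1{2-\theta},\frac1\theta\big)$-embeddings. We show that, for embeddings, the estimate $\Delta_X(\ep)=O(\ep^\theta)$ alone gives exponents arbitrarily close to these, and that no better exponents are possible.

\begin{theorem}\label{T:Exp}
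Let $0<\theta<1$.
\begin{enumerate}[{\bf (I)}]
\item If $\Delta_X(\ep)=O(\ep^\theta)$, then $B_X$ admits an $(\alpha,\beta)$-embedding into a Hilbert space whenever
\[0<\alpha<\frac1{2-\theta}\quad\hbox{and}\quad\beta>\frac{2-\theta}\theta\,\alpha.\]
\item There is a space $X$ with $\Delta_X(\ep)\le\ep^\theta$ such that every $(\alpha,\beta)$-embedding of $S_X$ into a Hilbert space satisfies $\alpha\le\frac1{2-\theta}$ and $\beta\ge\frac{2-\theta}\theta\,\alpha$.
\end{enumerate}
\end{theorem}

In the two lemmas below we assume that $\Delta_X(\ep)\le A\ep^\theta$ for all $\ep>0$, where $A\ge1$. We fix $\eta\in(0,\theta)$ and put $p=2/(2-\eta)$. All measures are on finite sets.

\begin{lemma}\label{L:Interp}
There is $C=C(A,\theta,\eta)$ with the following property. If a linear operator $S$ has norm at most $M_1$ from $L_1(\mu)$ to $L_1(\nu)$ and at most $M_2$ from $L_2(\mu)$ to $L_2(\nu)$, then
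\[\|S:L_p(\mu;X)\to L_p(\nu;X)\|\le CM_1^{1-\eta}M_2^\eta.\]
\end{lemma}

\begin{proof}
Since $1/p=(1-\eta)+\eta/2$, multiplying $S$ and $\nu$ by positive constants reduces the lemma to the case $M_1=M_2=1$. Put $\zeta=(\eta+\theta)/2$ and $p_1=2/(2-\zeta)$, so that $1<p<p_1$.

For $k\ge0$, let $\lambda_k=2A2^{-k\theta}$. For $k\ge1$, let $U_k$ be given by Lemma \ref{L:U} with $\ep=2^{-k}$, $\xi=1$, and $\lambda=\lambda_k$. The map $Ua=\big(U_ka/(2k)\big)_{k\ge1}$ into the Hilbert sum has norm at most $1$. If $\|a\|_1=1$ and $Qa\ne0$, there is $k\ge1$ with $\lambda_k\le\|Qa\|<\lambda_{k-1}$, and then $\|Ua\|\ge2^{-k}/(2k)$. As $\zeta<\theta$, it follows by homogeneity that
\begin{equation}\label{E:Mult}
\|Qa\|\le C_1\|a\|_1^{1-\zeta}\|Ua\|^\zeta\qquad(a\in\Lambda),
\end{equation}
where $C_1$ depends only on $A$, $\theta$, and $\eta$.

Fix a $B_X$-valued function $v$ on the underlying set of $\mu$, and a subset $E$ of this set. The $\Lambda$-valued function $G={\bf 1}_Ee_{v(\cdot)}$ satisfies $S({\bf 1}_Ev)=Q(SG)$. Moreover,
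\[\|SG\|_{L_1(\nu;\Lambda)}\le\mu(E),\qquad\|U(SG)\|_{L_2(\nu)}=\|S(UG)\|_{L_2(\nu)}\le\mu(E)^{1/2}.\]
By \eqref{E:Mult} and H\"older's inequality,
\[\|S({\bf 1}_Ev)\|_{L_{p_1}(\nu;X)}\le C_1\mu(E)^{1/p_1}.\]
Thus the sublinear operator $u\mapsto\|S(uv)\|_X$ on scalar functions is of restricted type $(p_1,p_1)$ with constant $C_1$. It is also of type $(1,1)$ with constant $1$. By the Marcinkiewicz theorem for restricted types \cite[Chapter V, Section 3]{SW71}, it is of type $(p,p)$, with a constant depending only on $C_1$, $p$, and $p_1$. It remains to write an arbitrary $X$-valued function $f$ as $uv$ with $u=\|f\|_X$.
\end{proof}

The next proof uses the duality between Euclidean embeddings and quadratic inequalities, as in \cite{LLR95}. The use of the resolvent of a reversible Markov chain in such questions goes back to Ball \cite{Bal92}.

\begin{lemma}\label{L:Threshold}
There is $c>0$ such that, for every $\delta\in(0,1]$, some map $\varphi_\delta$ of $B_X$ into a Hilbert space satisfies
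\begin{align*}
\|\varphi_\delta(x)-\varphi_\delta(y)\|&\le\|x-y\|^{p/2}&&\hbox{for all }x,y\in B_X,\\
\|\varphi_\delta(x)-\varphi_\delta(y)\|&\ge c\,\delta^{1/\eta}&&\hbox{whenever }\|x-y\|\ge\delta.
\end{align*}
\end{lemma}

\begin{proof}
Let $C$ be the constant of Lemma \ref{L:Interp}. Put $c=(13C)^{-1/\eta}$ and $s=c\,\delta^{1/\eta}$. By an ultrafilter argument as in Lemma \ref{L:U}, it suffices to construct the map on an arbitrary finite set $F\subset B_X$.

Suppose that this is impossible. Let $D$ be the set of ordered pairs of distinct points of $F$, and let $P\subset D$ consist of the pairs at distance at least $\delta$. Then $P$ is nonempty, and every kernel $N(x,y)=\|u(x)-u(y)\|^2$ with Hilbert-valued $u$ satisfies
\[\min_PN\le s^2\max_{(x,y)\in D}\frac{N(x,y)}{\|x-y\|^p}.\]
The kernels of this form with $\sum_DN=1$ make up a compact convex set. By the minimax theorem, the minimum and the maximum may be replaced by averages with respect to probability measures $\nu$ on $P$ and $m$ on $D$ which do not depend on $N$. Put $w(x,y)=m(x,y)/\|x-y\|^p$.

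For a function $g$ on $F$, define $\nabla g(x,y)=g(x)-g(y)$ on $D$, and let $\nabla'g$ be the restriction of $\nabla g$ to $P$. For every real $g$, and for the inclusion $f:F\to X$, we have
\begin{equation}\label{E:Poinc}
\|\nabla'g\|_{L_2(\nu)}\le s\|\nabla g\|_{L_2(w)},\qquad\|\nabla f\|_{L_p(w;X)}=1.
\end{equation}

Let $\pi$ be the average of the two marginals of $\nu$ and the uniform probability measure on $F$. Then $\|\nabla':L_1(\pi)\to L_1(\nu)\|\le3$. Let $\nabla^*$ be the adjoint of $\nabla:L_2(\pi)\to L_2(w)$. Since $\nabla$ has norm at most $2$ on $L_\infty$, the operator $\nabla^*$ has norm at most $2$ on $L_1$. Also,
\[\nabla^*\nabla g(x)=\frac1{\pi(x)}\sum_{y\ne x}\big(w(x,y)+w(y,x)\big)\big(g(x)-g(y)\big).\]
By the maximum principle, $J=(I+\nabla^*\nabla)^{-1}$ is a contraction on $L_\infty(\pi)$. Being self-adjoint, it is a contraction on $L_1(\pi)$ as well. By the spectral theorem, $\nabla J$ and $\nabla J\nabla^*$ have norm at most $1$ between the corresponding $L_2$-spaces.

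Therefore each of the operators $\nabla'J$ and $\nabla'J\nabla^*$ has norm at most $6$ on $L_1$ and, by \eqref{E:Poinc}, at most $s$ on $L_2$. The identity $I=J+J\nabla^*\nabla$ gives
\[\nabla'f=(\nabla'J)f+(\nabla'J\nabla^*)\nabla f.\]
Applying Lemma \ref{L:Interp} to both terms, we arrive at the contradiction
\[\delta\le\|\nabla'f\|_{L_p(\nu;X)}\le6Cs^\eta\big(\|f\|_{L_p(\pi;X)}+\|\nabla f\|_{L_p(w;X)}\big)\le\frac{12}{13}\,\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Exp}]
{\bf (I)} Choose $\eta<\theta$ so close to $\theta$ that $t=\alpha(2-\eta)$ satisfies $t\le1$ and $\beta/t>1/\eta$. Normalize the maps of Lemma \ref{L:Threshold} by $\varphi_\delta(0)=0$, and put
\[\Phi(x)=\big(k^{-1}\varphi_{2^{1-k}}(x)\big)_{k\ge1}.\]
Then $\|\Phi(x)-\Phi(y)\|\le2\|x-y\|^{p/2}$. If $2^{1-k}\le\|x-y\|\le2^{2-k}$, we also have $\|\Phi(x)-\Phi(y)\|\ge ck^{-1}2^{(1-k)/\eta}$. Hence $\Phi$ is a $(p/2,\beta/t)$-embedding. By Schoenberg's theorem \cite{Sch38}, a Hilbert space with the metric $\|u-v\|^t$ embeds isometrically into a Hilbert space. Since $tp/2=\alpha$, the composition is an $(\alpha,\beta)$-embedding.
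\medskip

{\bf (II)} Now put $p=2/(2-\theta)$, $q=2/\theta$, and $X=\ell_q(\ell_p)$. A fully contractive operator is a contraction on $L_2(E)$ for every Banach space $E$. The complex version of $X$ is the complex interpolation space $[c_0(\ell_1),\ell_2(\ell_2)]_\theta$. Hence $\Delta_X(\ep)\le\ep^\theta$.

Let $\Phi$ be an $(\alpha,\beta)$-embedding of $S_X$ into a Hilbert space, with constants $c$ and $C$. We use Enflo's method \cite{Enf69}. His inequality says that, for a Hilbert-valued map on $\{-1,1\}^n$, the mean squared length of the diagonals is at most $n$ times the mean squared length of the edges. For the cube $n^{-1/p}\{-1,1\}^n$ in one copy of $\ell_p$, it gives $c\,2^\beta\le C\sqrt n\,(2n^{-1/p})^\alpha$. Letting $n\to\infty$, we get $\alpha\le p/2=1/(2-\theta)$.

Next, let $\sigma$ be a uniformly distributed $n\times n$ matrix of signs. Regard its rows as elements of $\ell_p$, and put $G(\sigma)=\Phi(n^{-1/p-1/q}\sigma)$. Denote the Walsh coefficients of $G$ by $\widehat G(V)$, where $V\subset\{1,\dots,n\}^2$, and let $k(V)$ be the number of rows which meet $V$. If $\sigma^i$ is obtained by negating the $i$th row of $\sigma$, then
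\[\sum_{i=1}^n\mathbb E\|G(\sigma)-G(\sigma^i)\|^2\le4\sum_Vk(V)\|\widehat G(V)\|^2.\]

Let $\sigma'$ be obtained from $\sigma$ as follows: independently in each row, with probability $\frac12$, negate one entry chosen uniformly at random. The associated averaging operator multiplies $\widehat G(V)$ by $\prod_i(1-|V_i|/n)\le e^{-k(V)/n}$, where $V_i$ is the part of $V$ in the $i$th row. Since $1-e^{-u}\ge u/2$ on $[0,1]$,
\[\mathbb E\|G(\sigma)-G(\sigma')\|^2\ge\frac1n\sum_Vk(V)\|\widehat G(V)\|^2.\]
The points of $S_X$ corresponding to $\sigma$ and $\sigma^i$ are at distance $2n^{-1/q}$. Those corresponding to $\sigma$ and $\sigma'$ are at distance at most $2n^{-1/p}$. The last two displayed inequalities therefore give
\[c\,(2n^{-1/q})^\beta\le2C\,(2n^{-1/p})^\alpha\]
for every $n$. It follows that $\beta\ge\alpha q/p=\alpha(2-\theta)/\theta$.
\end{proof}

\begin{thebibliography}{WW}

\bibitem{Bal92} K.~Ball, Markov chains, Riesz transforms and Lipschitz maps, {\it Geom. Funct. Anal.}, {\bf 2} (1992), 137--172.

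\bibitem{BL00} Y.~Benyamini, J.~Lindenstrauss, {\it Geometric nonlinear functional analysis}, Vol.~1, American Mathematical Society, Providence, RI, 2000.

\bibitem{Cha95} F.~Chaatit, On uniform homeomorphisms of the unit spheres of certain Banach lattices, {\it Pacific J. Math.}, {\bf 168} (1995), 11--31.

\bibitem{CW26} Q.~Cheng, Y.~Wang, A super-reflexive Banach space whose unit sphere does not uniformly embed into Hilbert space, arXiv:2612.22918.

\bibitem{CWZ26} Q.~Cheng, Y.~Wang, Y.~Zhang, Uniform embeddings of Banach space spheres into Hilbert spaces and Property (H), arXiv:2610.06543.

\bibitem{Dah95} M.~Daher, Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation, {\it Canad. Math. Bull.}, {\bf 38} (1995), 286--294.

\bibitem{Enf69} P.~Enflo, On the nonexistence of uniform homeomorphisms between $L_p$-spaces, {\it Ark. Mat.}, {\bf 8} (1969), 103--105.

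\bibitem{FF26} G.~Fantato, V.~Ferenczi, Bi-H\"older maps between spheres of Banach spaces via complex interpolation of families, arXiv:2612.37423.

\bibitem{Jam72} R.\,C.~James, Some self-dual properties of normed linear spaces, in: {\it Symposium on Infinite-Dimensional Topology}, Ann. of Math. Studies, {\bf 69}, Princeton University Press, 1972, pp.~159--175.

\bibitem{KY12} G.~Kasparov, G.~Yu, The Novikov conjecture and geometry of Banach spaces, {\it Geom. Topol.}, {\bf 16} (2012), 1859--1880.

\bibitem{LLR95} N.~Linial, E.~London, Y.~Rabinovich, The geometry of graphs and some of its algorithmic applications, {\it Combinatorica}, {\bf 15} (1995), 215--245.

\bibitem{Min70} G.\,J.~Minty, On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions, {\it Bull. Amer. Math. Soc.}, {\bf 76} (1970), 334--339.

\bibitem{OS94} E.~Odell, Th.~Schlumprecht, The distortion problem, {\it Acta Math.}, {\bf 173} (1994), 259--281.

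\bibitem{Oza04} N.~Ozawa, A note on non-amenability of $B(\ell_p)$ for $p=1,2$, {\it Internat. J. Math.}, {\bf 15} (2004), 557--565.

\bibitem{Pis75} G.~Pisier, Martingales with values in uniformly convex spaces, {\it Israel J. Math.}, {\bf 20} (1975), 326--350.

\bibitem{Pis10} G.~Pisier, Complex interpolation between Hilbert, Banach and operator spaces, {\it Mem. Amer. Math. Soc.}, {\bf 208} (2010), no.~978; arXiv:0802.0476.

\bibitem{Sch38} I.\,J.~Schoenberg, Metric spaces and positive definite functions, {\it Trans. Amer. Math. Soc.}, {\bf 44} (1938), 522--536.

\bibitem{SW71} E.\,M.~Stein, G.~Weiss, {\it Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
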